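\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\newcommand{\kk}{{\bf k}}
\newcommand{\ak}{{\overline{\bf k}}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Cr}{\operatorname{Cr}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\aff}{\operatorname{Aff}}
\newcommand{\id}{\operatorname{id}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Continuous automorphisms of Cremona groups]{An elementary approach to continuous automorphisms of Cremona groups}
\author{Claude}
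\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short and elementary proof of a theorem of Urech and Zimmermann: in characteristic zero, an automorphism of a Cremona group that is a Zariski homeomorphism is inner up to a field automorphism. The same argument covers the Euclidean topology, and it does not need the inverse automorphism to be continuous.
\end{abstract}

\maketitle

\section{Introduction}

Let $\kk$ be a field of characteristic $0$ and let $d\geq 2$. The birational self-maps of $\p^d_\kk$ form the {\it Cremona group} $\Cr_d(\kk)$. This group has two evident kinds of automorphisms: the inner ones, and the maps $g\mapsto{}^\alpha\!g$ that apply a field automorphism $\alpha$ of $\kk$ to the coefficients of $g$.

D\'eserti proved in \cite{Des} that these generate all automorphisms of $\Cr_2(\C)$, whereas Zikas constructed further automorphisms of $\Cr_3(\C)$ in \cite{Zik}. Urech and Zimmermann showed that D\'eserti's description holds in every dimension for automorphisms that are homeomorphisms \cite[Theorems 1.1 and 1.2]{UZ}. We give a simpler proof of their two theorems, in a form that only asks for continuity in one direction.

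\begin{theorem}\label{main:zariski}
Let $\kk$ be a field of characteristic $0$ and $d\geq2$. Every Zariski continuous group automorphism of $\Cr_d(\kk)$ has the form $g\mapsto f({}^\alpha\!g)f^{-1}$, with $f\in\Cr_d(\kk)$ and $\alpha$ a field automorphism of $\kk$.
\end{theorem}

\begin{theorem}\label{main:euclidean}
Let $\kk$ be $\R$ or $\C$ and $d\geq2$. Every Euclidean continuous group automorphism of $\Cr_d(\kk)$ has the form $g\mapsto f({}^\alpha\!g)f^{-1}$, with $f\in\Cr_d(\kk)$ and $\alpha$ a continuous field automorphism of $\kk$.
\end{theorem}

The proof in \cite{UZ} studies the image of $\PGL_{d+1}(\kk)$. It regularises this group by the theorem of Weil and Rosenlicht, identifies the resulting variety by the theorem of Cantat and Xie on actions of $\SL_{d+1}(\mathbb Z)$ \cite{CX}, and descends to $\kk$ by Ch\^atelet's theorem. It then uses Dieudonn\'e's classification of the automorphisms of $\PGL_{d+1}(\kk)$ and the fact that the inverse transpose does not extend to $\Cr_d(\kk)$, and it ends with a deformation argument.

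Of these ingredients we keep only a variant of the deformation, which is proved in Section~\ref{sec:affine}. The others are replaced by linear algebra. A linear system of minimal dimension turns out to be invariant under the image of the connected affine group (Proposition~\ref{prop:system}). The images of the translations act unipotently on it, and this yields coordinates in which they are translations again. The only results we quote for Theorem~\ref{main:zariski} are textbook facts, chiefly the completeness of projective varieties and the exponential of a locally nilpotent derivation.

Several of the ideas come from earlier work. The deformation of a Cremona transformation to its derivative is used in \cite{BZ}, and its application to automorphisms is due to \cite{UZ}. Following the self-centralising group of translations through an isomorphism, and multiplying a derivation by its invariants, are established techniques; see \cite{CRX, RS, RUS}. Closest to our Proposition~\ref{prop:translations} are \cite{RUS} and \cite[\S2]{CERUS}, where translation groups and their normalisers are tracked through abstract isomorphisms. Those papers need an uncountable algebraically closed field and rely on the theory of algebraic subgroups. Invariant linear systems are a classical tool, usually obtained by regularisation. What we add is their direct construction, which works over $\kk$ and for both topologies at once. The results of \cite{UZ} on polynomial automorphisms and birational diffeomorphisms are not treated here.

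\section{The two topologies}

We use affine coordinates $x=(x_1,\dots,x_d)$ and put $K=\kk(x)$. An element $f\in\Cr_d(\kk)$ is a tuple $(f_1,\dots,f_d)$ generating the field $K$ over $\kk$. It defines the $\kk$-automorphism $f^*\colon y\mapsto y\circ f$ of $K$, and all $\kk$-automorphisms of $K$ arise in this way. The affine group $\aff_d(\kk)$ contains the homotheties $\beta_t\colon x\mapsto tx$ and the group $T$ of translations $\tau_p\colon x\mapsto x+p$.

A non-zero tuple $(P_0,\dots,P_d)$ of polynomials in $\ak[x]$ {\it represents} $f$ if $P_i=f_iP_0$ for $i=1,\dots,d$. There is a representative $\tilde f$ over $\kk$ whose entries have no common factor. It is unique up to a scalar, and every representative is a polynomial multiple of it. The {\it degree} of $f$ is the largest degree of an entry of $\tilde f$. We write $W_n$ for the projective space of non-zero $(d+1)$-tuples of polynomials of degree $\leq n$.

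\subsection{The Zariski topology}

Let $A$ be a $\kk$-variety. Suppose that a birational self-map of $A\times\p^d$ over $A$ restricts to an isomorphism between two open sets that both surject onto $A$. Taking fibres gives a map $A(\kk)\to\Cr_d(\kk)$, and such maps are called {\it morphisms}.

\begin{definition}
The {\it Zariski topology} on $\Cr_d(\kk)$ is the finest topology for which all morphisms are continuous, where $A(\kk)$ has its Zariski topology.
\end{definition}

Inner automorphisms and the maps $g\mapsto{}^\alpha\!g$ transport morphisms to morphisms, so they are homeomorphisms. We need one source of closed sets, which is a version of an argument of Blanc and Furter \cite[\S2]{BF}.

\begin{lemma}\label{lem:closed}
If $C\subset W_n(\ak)$ is Zariski closed, then so is the set $Z(C)$ of elements of $\Cr_d(\kk)$ represented by a point of $C$. In particular:
\begin{enumerate}
\item the set of elements of degree $\leq n$ is closed;
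\item for a vector space $M\subset\kk[x]$ of polynomials of degree $\leq n$, the condition $\tilde f\in M^{d+1}$ is closed among the elements $f$ of degree exactly $n$;
\item a set with finitely many elements of each degree is closed.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\rho\colon A(\kk)\to\Cr_d(\kk)$ be a morphism. We may check that preimages are closed near a given point $a_0\in A(\kk)$. Write the family with a common denominator at a general point of $\{a_0\}\times\A^d$. After shrinking $A$ to an affine neighbourhood of $a_0$, this gives $F_0,\dots,F_d\in\kk[A][x]$ such that $(F_0(a),\dots,F_d(a))$ represents $\rho(a)$ for all $a\in A(\kk)$. The identities $P_iF_0(a)=P_0F_i(a)$ define a closed set of pairs $(a,P)\in A(\ak)\times C$. As $C$ is projective, its image in $A(\ak)$ is closed. The $\kk$-points of this image form the set $\rho^{-1}(Z(C))$. Expanding the equations in a $\kk$-basis of $\ak$ shows that this set is closed in $A(\kk)$.

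For (1) take $C=W_n(\ak)$, and for (2) take the linear subspace spanned by $M^{d+1}$. Taking $C$ finite shows that finite sets are closed. This gives (3), because the formulas above show that $\rho$ has locally bounded degree.
\end{proof}

\subsection{The Euclidean topology}

Let $\kk$ be $\R$ or $\C$. The elements of degree $\leq n$ form a quotient of a subset of $W_n(\kk)$, and inherit a topology from the usual one on $W_n(\kk)$. The {\it Euclidean topology} on $\Cr_d(\kk)$ is the inductive limit of these topologies. It refines the Zariski topology and is preserved by complex conjugation. It makes $\Cr_d(\kk)$ a topological group and induces the usual topology on $\PGL_{d+1}(\kk)$ \cite[Theorem 3]{BF}. Morphisms are Euclidean continuous \cite[Lemma 2.11]{BZ}.

From now on we fix one of two settings: either $\Cr_d(\kk)$ and all sets $A(\kk)$ have the Zariski topology, or $\kk\in\{\R,\C\}$ and they all have the Euclidean topology. In both settings morphisms are continuous and the sets of Lemma~\ref{lem:closed} are closed.

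\begin{lemma}\label{lem:degree}
For every continuous map $\varphi\colon\aff_d(\kk)\to\Cr_d(\kk)$, the degree of $\varphi(a)$ is constant on some non-empty open set.
\end{lemma}

\begin{proof}
The sets $X_n=\{a\mid\deg\varphi(a)\leq n\}$ are closed and cover $\aff_d(\kk)$. We claim that one of them has an interior point. In the Euclidean setting this is Baire's theorem. In the Zariski setting the degree is even bounded, by the argument of \cite[Lemma 2.2]{UZ}. Indeed, suppose that the image contains elements $g_1,g_2,\dots$ of increasing degrees. By Lemma~\ref{lem:closed}(3), the preimages of the sets $\{g_i,g_{i+1},\dots\}$ form a strictly decreasing chain of closed sets in a noetherian space, which is impossible.

Take the least $n$ for which $X_n$ has non-empty interior, and remove $X_{n-1}$ from this interior.
\end{proof}

\section{A continuous endomorphism fixing $\aff_d(\kk)$ is the identity}\label{sec:affine}

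We recover the value of a map at a point by deforming the map to its derivative there, as in \cite[\S3]{UZ}, but we rescale the source and the target differently.

\begin{proposition}\label{prop:identity}
Let $\varphi\colon\Cr_d(\kk)\to\Cr_d(\kk)$ be a continuous homomorphism that fixes every element of $\aff_d(\kk)$. Then $\varphi=\id$.
\end{proposition}

\begin{proof}
Let $f\in\Cr_d(\kk)$ and $g=\varphi(f)$. Write $\tilde g=(P_0,\dots,P_d)$ and $n=\deg g$. Consider a point $p\in\kk^d$ at which $f\colon\A^d\dashrightarrow\A^d$ is a local isomorphism and $P_0(p)\neq0$. Such points are Zariski dense, so it suffices to show that $g(p)=f(p)$. Composing $f$ and $g$ with $\tau_p$ on the right and with $\tau_{-f(p)}$ on the left, we may assume that $p=f(p)=0$. Suppose that $g(0)\neq0$, that is, $P_j(0)\neq0$ for some $j\geq1$.

Put $\lambda(t)=t(1+t^n)$ and $A=\{1+t^n\neq0\}\subset\A^1$. The formulas
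\[
\rho_t(x)=f(tx)/\lambda(t),\qquad \rho_t^{-1}(x)=f^{-1}(\lambda(t)x)/t
\]
are regular along $A\times\{0\}$ and vanish there. Hence $t\mapsto\rho_t$ is a morphism on $A$, and $\rho_0\in\GL_d(\kk)$ is the derivative of $f$ at $0$. For $t\neq0$ we have $\rho_t=\beta_{\lambda(t)}^{-1}f\beta_t$, so $\varphi(\rho_t)=\beta_{\lambda(t)}^{-1}g\beta_t$ is represented by
\[
\gamma(t)=[\lambda(t)P_0(tx):P_1(tx):\dots:P_d(tx)]\in W_n.
\]
As $P_j(0)\neq0$, this tuple is non-zero for every $t\in\ak$. Its first entry has larger degree in $t$ than the others, so $\gamma$ extends to $\p^1$ with $\gamma(\infty)$ of the form $[Q:0:\dots:0]$.

The set $C=\gamma(\p^1(\ak))$ is closed, and $\varphi(\rho_t)\in Z(C)$ for all $t\in A(\kk)\setminus\{0\}$. By continuity and Lemma~\ref{lem:closed}, the linear map $\rho_0=\varphi(\rho_0)$ lies in $Z(C)$ too. Since $\gamma(\infty)$ represents no birational map, $\rho_0$ is represented by $\gamma(t)$ for some $t\in\ak$. Thus
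\[
P_j(tx)=\lambda(t)P_0(tx)\,(\rho_0)_j(x).
\]
Setting $x=0$ gives $P_j(0)=0$, a contradiction.
\end{proof}

\begin{remark}
The factor $1+t^n$ serves to exclude the point $t=\infty$. Without it, a linear limit in the Zariski topology would not force $g(0)=0$: the maps $\beta_t^{-1}\tau_p\beta_t=\tau_{p/t}$, completed by the identity at $t=0$, depend Zariski continuously on $t\in\kk$.
\end{remark}

\section{Proofs of the theorems}

We first construct the invariant linear system. The starting point is that only finitely many factors can cancel when maps of a given degree are composed with a fixed map.

\begin{lemma}\label{lem:factors}
Let $g\in\Cr_d(\kk)$ and $n\geq1$. There is a finite set $E\subset K^*$ such that, for every $f\in\Cr_d(\kk)$ of degree $n$, the tuple $g^*\tilde f$ is a scalar multiple of $c\,\widetilde{fg}$ for some $c\in E$.
\end{lemma}

\begin{proof}
Homogenise $\tilde f$ and $\tilde g$ to tuples $F$ and $G$ of forms in $x_0,\dots,x_d$ without common factor, and let $H$ be the greatest common divisor of the entries of $F(G)$. We can take $c=H/G_0^n$, evaluated at $x_0=1$. The map $g$ sends each component of $\{H=0\}$ into $\{F=0\}$, which has codimension at least $2$ in $\p^d$. But $g$ contracts only finitely many hypersurfaces, and $\deg H\leq n\deg g$. So there are finitely many possibilities for $H$ up to scalars.
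\end{proof}

Let $\aff_d(\kk)^\circ$ be the connected component of the identity in $\aff_d(\kk)$. It is the whole group, except in the real Euclidean setting, where it consists of the maps of positive determinant. In all cases it contains $T$ and $\beta_m$ for every integer $m\geq1$.

\begin{proposition}\label{prop:system}
Let $\varphi\colon\aff_d(\kk)\to\Cr_d(\kk)$ be a continuous homomorphism. There is a finite-dimensional $\kk$-subspace $M\subset K$ such that the quotients of elements of $M$ generate $K$, and every $g\in\varphi(\aff_d(\kk)^\circ)$ satisfies $g^*M=cM$ for some $c\in K^*$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:degree} there are an integer $n$, a non-empty open set $U\subset\aff_d(\kk)$ and a vector space $M\subset\kk[x]$ of polynomials of degree $\leq n$ such that
\[
\deg\varphi(a)=n\quad\text{and}\quad\widetilde{\varphi(a)}\in M^{d+1}\qquad\text{for all }a\in U.
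\]
Choose them so that $\dim M$ is minimal. The quotients of elements of $M$ generate $K$, since they include the components of a birational map.

Let $b\in U^{-1}U$, so that the open set $U'=U\cap Ub^{-1}$ is non-empty. Put $g=\varphi(b)$, take $E$ as in Lemma~\ref{lem:factors}, and define the subspaces
\[
M_c=\{P\in M\mid g^*P\in cM\},\qquad c\in E.
\]
For $a\in U'$, both $\widetilde{\varphi(a)}$ and $\widetilde{\varphi(a)g}=\widetilde{\varphi(ab)}$ have their entries in $M$. Hence $\widetilde{\varphi(a)}\in M_c^{d+1}$ for some $c\in E$. By Lemma~\ref{lem:closed}(2), each of these finitely many conditions defines a closed subset of $U'$, so one of them holds on a non-empty open set. For this $c$, minimality gives $M_c=M$. Thus $g^*M\subset cM$, and equality holds by dimension.

The elements $b$ for which $\varphi(b)^*M$ is a $K^*$-multiple of $M$ form a subgroup of $\aff_d(\kk)$. It contains the open set $U^{-1}U$, so it is open and closed, and therefore contains $\aff_d(\kk)^\circ$.
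\end{proof}

\begin{lemma}\label{lem:unipotent}
In Proposition~\ref{prop:system}, one can choose $M$ so that $v^*$ preserves $M$ and is unipotent on it for every $v\in\varphi(T)$.
\end{lemma}

\begin{proof}
If $cM=M$, then $c\in K$ is algebraic over $\kk$, hence constant. So the factor $c$ in Proposition~\ref{prop:system} is determined by $g$ up to a scalar, and $g\mapsto[c^{-1}g^*]$ is an anti-homomorphism from $\varphi(\aff_d(\kk)^\circ)$ to $\PGL(M)$.

Let $v\in\varphi(T)$, and let $\Lambda\subset\ak^*$ be the finite set of ratios of eigenvalues of its image. As $\beta_m\tau_p\beta_m^{-1}=\tau_p^m$, this image is conjugate to its $m$-th power. Hence $\Lambda=\{\mu^m\mid\mu\in\Lambda\}$ for all $m\geq1$. It follows that $\Lambda$ consists of roots of unity, and then that $\Lambda=\{1\}$. So a lift to $\GL(M)$ has a single eigenvalue, which lies in $\kk$ because the trace does. Therefore the image of $v$ has a unique unipotent lift $\hat v\in\GL(M)$.

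By uniqueness, $\hat u\hat v\hat u^{-1}=\hat v$ for all $u,v\in\varphi(T)$. These commuting unipotent operators fix a common non-zero vector $Q\in M$. Then $v^*(P/Q)=\hat v(P)/Q$ for all $P\in M$, so we may replace $M$ by $Q^{-1}M$.
\end{proof}

\begin{lemma}\label{lem:normaliser}
The normaliser of $T$ in $\Cr_d(\kk)$ is $\aff_d(\kk)$, and its centraliser is $T$.
\end{lemma}

\begin{proof}
If $g$ normalises $T$, then $g(x+p)-g(x)$ is constant for each $p\in\kk^d$. The partial derivatives of $g$ are then invariant under all translations, hence constant, so $g$ is affine. Conversely, an affine map with linear part $\ell$ conjugates $\tau_p$ to $\tau_{\ell(p)}$.
\end{proof}

We will use the following standard fact \cite[\S2.1]{vdE}. On a commutative $\kk$-algebra, the series $\exp$ and $\log$ are mutually inverse bijections between the locally nilpotent $\kk$-derivations and the $\kk$-automorphisms $u$ such that $u-\id$ is locally nilpotent.

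\begin{proposition}\label{prop:translations}
If $\varphi$ is a continuous automorphism of $\Cr_d(\kk)$, then $V=\varphi(T)$ is conjugate to $T$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:normaliser}, $V$ is its own centraliser. Take $M$ as in Lemma~\ref{lem:unipotent} and let $B=\kk[M]\subset K$. This algebra has fraction field $K$, and it is a union of finite-dimensional $V$-stable subspaces on which $V$ acts unipotently. So each $v\in V$ gives a locally nilpotent derivation $\log v^*$ of $B$ that commutes with the action of $V$.

We first show that every $V$-invariant element $c\in B$ is constant. Choose $v\in V$ and $P\in M$ such that $D=\log v^*$ satisfies $DP\neq0$. Since $Dc=0$, the derivation $c^jD$ is locally nilpotent for every $j\geq0$. Its exponential extends to an automorphism of $K$ commuting with $V$. This automorphism therefore comes from an element of $V$ and preserves $M$, and so does its logarithm. Thus $c^jDP\in M$ for all $j$. As $\dim M<\infty$, the element $c$ is algebraic over $\kk$, hence constant.

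Next we show that every $V$-stable subalgebra $R\subset B$ is a polynomial ring $\kk[y_1,\dots,y_r]$ with $v^*y_i-y_i\in\kk$ for all $v\in V$ and all $i$. We argue by induction on the transcendence degree, and may assume that $R\neq\kk$. The commutative group $V$ fixes a non-zero vector of the quotient space $R/\kk$, by unipotence. So there is $y\in R\setminus\kk$ with $v^*y-y\in\kk$ for all $v\in V$. As $y$ is not invariant, we may rescale it so that $v^*y=y+1$ for some $v$. Then $D=\log v^*$ preserves $R$ and $Dy=1$.

The subalgebra $R'=R\cap\ker D$ is $V$-stable, and $D$ acts on $R'[y]$ as $\partial/\partial y$. In particular $y$ is transcendental over $R'$, as one sees by differentiating a relation of least degree. Moreover, $D$ maps $R'[y]$ onto itself, so any $z\in R$ with $Dz\in R'[y]$ lies in $R'[y]$. Since $D$ is locally nilpotent, this gives $R=R'[y]$. The induction hypothesis applied to $R'$ proves the assertion.

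For $R=B$ we get $r=d$ and an element $h=(y_1,\dots,y_d)$ of $\Cr_d(\kk)$ with $hVh^{-1}\subset T$. Equality holds because $T$ is commutative and $hVh^{-1}$ is its own centraliser.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{main:zariski} and~\ref{main:euclidean}]
Let $\varphi$ be a continuous automorphism of $\Cr_d(\kk)$. We are free to compose it with inner automorphisms. By Proposition~\ref{prop:translations} we may assume that $\varphi(T)=T$, and then $\varphi(\aff_d(\kk))=\aff_d(\kk)$ by Lemma~\ref{lem:normaliser}. The affine map $\varphi(\beta_{-1})$ conjugates each translation to its inverse, so it has the form $x\mapsto q-x$. After conjugating by a translation, we have $\varphi(\beta_{-1})=\beta_{-1}$. Then $\varphi$ restricts to an automorphism of $\GL_d(\kk)$, the centraliser of $\beta_{-1}$ in $\aff_d(\kk)$, and hence to an automorphism of the centre of $\GL_d(\kk)$. We can therefore write
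\[
\varphi(\tau_p)=\tau_{\sigma(p)},\qquad\varphi(\beta_t)=\beta_{\alpha(t)},
\]
where $\sigma$ and $\alpha$ are automorphisms of the groups $\kk^d$ and $\kk^*$. Put $\alpha(0)=0$.

Applying $\varphi$ to the relation $a\tau_pa^{-1}=\tau_{a(p)}$ gives $\varphi(a)=\sigma a\sigma^{-1}$ on $\kk^d$ for all $a\in\GL_d(\kk)$. In particular, $\sigma(tp)=\alpha(t)\sigma(p)$. Since $\sigma$ is additive, so is $\alpha$. Hence $\alpha$ is a field automorphism, and $\sigma(p)=\ell({}^\alpha\!p)$ for some $\ell\in\GL_d(\kk)$. It follows that $\varphi(a)=\ell({}^\alpha\!a)\ell^{-1}$ for $a\in T$ and for $a\in\GL_d(\kk)$, hence for all $a\in\aff_d(\kk)$.

In the Euclidean setting $\sigma$ is continuous, so $\alpha$ is continuous, and is thus the identity or complex conjugation. In both settings, the automorphism
\[
g\longmapsto{}^{\alpha^{-1}}\!\bigl(\ell^{-1}\varphi(g)\ell\bigr)
\]
is therefore continuous, and it fixes $\aff_d(\kk)$ pointwise. By Proposition~\ref{prop:identity} it is the identity, so $\varphi(g)=\ell({}^\alpha\!g)\ell^{-1}$ for all $g\in\Cr_d(\kk)$.
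\end{proof}

\end{document}
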